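\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nn}[1]{[\![#1]\!]}
\begin{document}

\title{Renormalized Kinetic Description of Vacuum Quark Production beyond the Abelian Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed nonperturbative system for vacuum quark production with back reaction is derived in $SU(N)$ QCD for a homogeneous classical gluon field with arbitrary colour and polarization components. The system is renormalized gauge invariantly and conserves colour charge and a positive energy. For data of any size and cutoffs in an explicit range below the Landau scale, we prove that solutions exist for all time and are stable uniformly in the cutoffs on every finite time interval. Their remaining cutoff dependence is power suppressed. The Abelian projection is recovered as an invariant sector, with an error bound.
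\end{abstract}

\section{Introduction}

Dmitriev, Churochkina, Tseryupa and Smolyansky \cite{src} recently extended the kinetic equations (KEs) of strong-field QED \cite{KE} to the back reaction problem of $SU(N)$ QCD, allowing unequal quark and antiquark distributions. They use the Abelian projection method (APM) with one fixed polarization, which removes the gluon self-interaction and the chromomagnetic field. They do not renormalize the current or study solvability.

Some of these restrictions have been lifted separately. Renormalized back reaction is known for Abelian fields \cite{BR}, and renormalized QED currents are known for arbitrary polarization \cite{Al}. Non-Abelian Wigner equations were derived in \cite{PSI} and solved for prescribed longitudinal fields in \cite{SL}. Non-Abelian back reaction has been studied for one polarization with a Schwinger source term \cite{DMC}, for isotropic $SU(2)$ backgrounds \cite{iso}, and numerically on the lattice \cite{lat}. For a Dirac sea with Coulomb interaction, global existence at fixed cutoff was proved in \cite{HLS}. None of these works proves that the \emph{self-consistent solution} is insensitive to the cutoff. This is the main result of the present paper, and it is obtained for the general homogeneous non-Abelian field.

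The following assumptions are used:
\begin{enumerate}
\item electromagnetic processes are neglected,
\item the gluon field is a classical, spatially homogeneous mean field,
\item the masses $m_q$, $q=1,\dots,N_f$, are positive. We set $\max m_q=1$.
\end{enumerate}
In the Hamilton gauge the field is then
\begin{equation}
A_k(t)=gB_k^C(t)\,t^C=a_{kC}(t)\,t^C,\qquad k=1,2,3,\quad C=1,\dots,N^2-1,
\end{equation}
with $\tr t^Ct^D=\delta^{CD}/2$ and no relation among the components. We write $\alpha=(k,C)$ and $\partial_\alpha=\partial/\partial a_\alpha$. The classical energy density is $(\dot a^2/2+M)/g^2$, where
\begin{equation}
M(a)=\tr\mathcal B_k\mathcal B_k,\qquad \mathcal B_k=-i\epsilon_{kij}A_iA_j .
\end{equation}

The KEs are derived in Sec.~\ref{sec:KE}. Sec.~\ref{sec:BR} closes and renormalizes the system and states the main theorem. It is proved in Sec.~\ref{sec:proof} and discussed in Sec.~\ref{sec:con}.

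\section{Quark Kinetic Equation beyond APM}\label{sec:KE}

Write the Dirac matrices as $\gamma^0\gamma^k=\rho_1\sigma_k$ and $\gamma^0=\rho_3$, where $\rho$ and $\sigma$ are two commuting sets of Pauli matrices. For each flavour and momentum ${\bf p}$,
\begin{equation}\label{H}
H=\rho_1D+\rho_3m,\qquad D=\sigma_kP_k,\qquad P_k=p_k-A_k,\qquad D^2=P_kP_k-\sigma_k\mathcal B_k .
\end{equation}
The one-particle density matrix of a homogeneous state satisfies $\dot W=-i[H,W]$ and $0\le W\le1$.

Although the $A_k$ do not commute, they enter $H$ through the single matrix $D$. The exact Foldy--Wouthuysen transformation \cite{FW} therefore applies:
\begin{equation}\label{FW}
H=S\rho_3\varepsilon S^\dagger,\qquad S=e^{-i\rho_2\theta/2},\qquad
\varepsilon=\sqrt{D^2+m^2},\qquad\theta=\arctan(D/m).
\end{equation}
It is smooth in $a$, also at level crossings. With $\mathsf c=\cos(\theta/2)$ and $\mathsf s=\sin(\theta/2)$, define
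\begin{equation}\label{G}
\begin{gathered}
G_\alpha=iS^\dagger\partial_\alpha S=\Gamma_\alpha+\tfrac12\rho_2\lambda_\alpha,\\
\Gamma_\alpha=i(\mathsf c\,\partial_\alpha\mathsf c+\mathsf s\,\partial_\alpha\mathsf s),\qquad
\lambda_\alpha=2(\mathsf c\,\partial_\alpha\mathsf s-\mathsf s\,\partial_\alpha\mathsf c).
\end{gathered}
\end{equation}
These matrices are Hermitian. The symbols $G,\Gamma,\lambda$ without an index denote their contractions with $\dot a_\alpha$. Put
\begin{equation}
F=S^\dagger WS=F_0+Q,\qquad F_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
Q=\begin{pmatrix}f&w\\w^\dagger&-\tilde f\end{pmatrix}.
\end{equation}
The $2N\times2N$ spin--colour matrices $f$, $\tilde f$ and $w$ describe quarks of momentum ${\bf p}$, antiquarks of momentum $-{\bf p}$, and vacuum polarization. The blocks of $\dot F=-i[\rho_3\varepsilon-G,F]$ are the KEs
\begin{equation}\label{KE}
\begin{aligned}
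\dot f&=-i[\varepsilon-\Gamma,f]+\tfrac12(\lambda w^\dagger+w\lambda),\\
\dot{\tilde f}&=i[\varepsilon+\Gamma,\tilde f]+\tfrac12(\lambda w+w^\dagger\lambda),\\
\dot w&=-i\{\varepsilon,w\}+i[\Gamma,w]+\tfrac12(\lambda-f\lambda-\lambda\tilde f).
\end{aligned}
\end{equation}
No gradient expansion or neutrality condition has been used. The imbalance $\tr(f-\tilde f)$ is conserved for every ${\bf p}$ and flavour.

To recover the APM, let the $A_k$ be diagonal and fix a colour. With ${\bf n}={\bf P}/|{\bf P}|$ and the scalar angle $\theta=\arctan(|{\bf P}|/m)$, Eq.~(\ref{G}) gives
\[
\lambda=\boldsymbol\sigma\cdot(\dot\theta\,{\bf n}+\sin\theta\,\dot{\bf n}),\qquad
\Gamma=-\sin^2(\theta/2)\,\boldsymbol\sigma\cdot({\bf n}\times\dot{\bf n}).
\]
Up to conventions, these are the coefficients of \cite{Al}. Suppose also that $A_1=A_2=0$. Then $\lambda=\lambda_s\,\boldsymbol\sigma\cdot{\bf l}$ with $\lambda_s=\dot P_3(m^2+p_\perp^2)^{1/2}/\varepsilon^2$. In the plane of ${\bf p}_\perp$ and ${\bf e}_3$, the unit vectors ${\bf n}$ and ${\bf l}$ have angles $\varphi$ and $\varphi+\psi$, where $\tan\varphi=P_3/p_\perp$ and $\tan\psi=\varepsilon p_\perp/(mP_3)$. Differentiation gives $\dot\psi=-\dot\varphi\cos\theta$, which means $\boldsymbol\sigma\cdot\dot{\bf l}=i[\Gamma,\boldsymbol\sigma\cdot{\bf l}]$. For spin-independent $f,\tilde f$ and $w=\frac12(u-iv)\boldsymbol\sigma\cdot{\bf l}$, the KEs become
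\[
\dot f=\dot{\tilde f}=\tfrac12\lambda_su,\qquad
\dot u=\lambda_s(1-f-\tilde f)-2\varepsilon v,\qquad\dot v=2\varepsilon u .
\]
These are Eqs.~(7)--(9) of \cite{src}, up to a common sign of $\lambda_s,u,v$.

\section{The Back Reaction Problem}\label{sec:BR}

We use the notation $r=|{\bf p}|$, $\omega=\sqrt{r^2+m^2}$,
\[
\int_p=\int\frac{d^3p}{(2\pi)^3},\qquad\Tr=\sum_q\int_p\tr,\qquad
\|X\|^2=\Tr X^\dagger X,\qquad\|X\|_1=\Tr|X| .
\]
The bare Yang--Mills equation is $g_0^{-2}(\ddot a_\alpha+\partial_\alpha M)=-\Tr(\partial_\alpha H)W$. Split off the instantaneous vacuum $W_0=SF_0S^\dagger$. Its current is $-\partial_\alpha V$, where $V=-\Tr\varepsilon$ is the energy of the sea. For commuting $A_k$ this energy is a constant, but in general it is not (compare \cite{iso}). Both $V$ and the current of $W-W_0$ diverge. We regularize them by functions of $D$, which preserves gauge invariance.

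\paragraph{The sea energy.}
With a proper-time cutoff $\tau>0$, set
\begin{equation}\label{V}
V=\sum_q\int_\tau^\infty\frac{e^{-sm_q^2}\,ds}{2\sqrt\pi\,s^{3/2}}K(s,a),\qquad
K(s,a)=\int_p\tr\big(e^{-sD^2}-e^{-sr^2}\big).
\end{equation}
The standard heat coefficients \cite{Vas} for the operator (\ref{H}) give
$K=(4\pi s)^{-3/2}[\frac23s^2M+O(s^3)]$ as $s\to0$. Here the spin term contributes $1$ and the orbital term $-\frac13$. Accordingly, the renormalized potential is
\begin{equation}\label{U}
U=\frac M{g^2}+V_R,\qquad V_R=V-z_BM,\qquad
z_B=\frac1{24\pi^2}\sum_q\int_\tau^\infty e^{-sm_q^2}\frac{ds}s .
\end{equation}
We have $K(s,a)=s^{-3/2}K(1,\sqrt s\,a)$, and $K(1,\cdot)$ is smooth and even. The heat expansion is thus a Taylor expansion and may be differentiated in $a$. At large $s$, derivatives of $K$ grow at most polynomially. Hence, on bounded sets of $a$, $V_R$ is bounded in $C^2$ uniformly in $\tau$ and is within $O(\tau)$ of its limit at $\tau=0$.

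\paragraph{The excitation current.}
Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $\Lambda\ge1$, replace $\theta$ in (\ref{FW}) by
\begin{equation}
\theta=\chi(D/\Lambda)\arctan(D/m).
\end{equation}
This changes $H$ only where $|D|>\Lambda$ and leaves its spectrum unchanged. Equations (\ref{G})--(\ref{KE}) remain valid, and $G_\alpha$ now vanishes at large $r$. At $a=0$, with ${\bf n}={\bf p}/r$, the amplitude $\lambda_\alpha$ equals
\[
\lambda^0_{kC}=-t^C\Big[\theta'(r)\,n_k\,\boldsymbol\sigma\cdot{\bf n}+\frac{\sin\theta(r)}r(\sigma_k-n_k\,\boldsymbol\sigma\cdot{\bf n})\Big].
\]
Angular averaging gives, for any function $b$,
\begin{equation}\label{kappa}
\begin{gathered}
\Tr\lambda^0_\alpha\lambda^0_\beta\,b(2\omega)=\delta_{\alpha\beta}\int_0^\infty\kappa(\Omega)b(\Omega)\,d\Omega,\\
\kappa(\Omega)=\sum_{q:\,2m_q<\Omega}\frac{\omega\,(r^2\theta'^2+2\sin^2\theta)}{12\pi^2r}\bigg|_{2\omega=\Omega}.
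\end{gathered}
\end{equation}
For $r\le\Lambda$, a summand is the usual spectral function $(6\pi^2)^{-1}(1+2m^2/\Omega^2)\sqrt{1-4m^2/\Omega^2}$. Define
\begin{equation}
Z=\frac1{g^2}-z_E,\qquad z_E=\frac12\int_0^\infty\kappa\,\frac{d\Omega}\Omega=\frac{N_f}{24\pi^2}\ln\Lambda^2+O(1).
\end{equation}
The constants $z_E$ and $z_B$ both represent charge renormalization at zero momentum. The field equation is
\begin{equation}\label{YM}
Z\ddot a_\alpha+\partial_\alpha U=J_\alpha\equiv-\Tr(\partial_\alpha H)(W-W_0)
=-\Tr\big(\rho_3\partial_\alpha\varepsilon-i[G_\alpha,\rho_3\varepsilon]\big)Q .
\end{equation}
Equations (\ref{KE}) and (\ref{YM}) form the closed back reaction system.

\paragraph{Canonical form and conservation laws.}
Definition (\ref{G}) implies $\partial_\alpha G_\beta-\partial_\beta G_\alpha=i[G_\alpha,G_\beta]$. Also $\tr[G_\alpha,G_\beta]F_0=0$, since the diagonal blocks of $[G_\alpha,G_\beta]$ are sums of commutators. Differentiating $\Tr G_\alpha Q$ with these identities turns (\ref{YM}) into
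\begin{equation}\label{can}
\begin{gathered}
\pi_\alpha=Z\dot a_\alpha+\Tr G_\alpha Q,\\
\dot\pi_\alpha=\Phi_\alpha\equiv-\partial_\alpha U+\Tr(\dot a_\beta\partial_\alpha G_\beta-\rho_3\partial_\alpha\varepsilon)Q .
\end{gathered}
\end{equation}
The energy and the colour charges
\begin{equation}\label{cons}
\mathcal E=\tfrac12Z\dot a^2+U+\Tr\varepsilon(f+\tilde f),\qquad
\mathcal C^C=f^{CDE}a_{kD}\pi_{kE}+\Tr t^C(f-\tilde f)
\end{equation}
are conserved. Indeed, the last term of $\mathcal E$ equals $\Tr H(W-W_0)$. Its derivative is $-\dot a\cdot J$, because $\tr H\dot W=\tr H\dot W_0=0$.

For the charges, take the infinitesimal colour rotation $\xi_{kE}=-f^{CDE}a_{kD}$. Covariance gives $\xi\cdot\partial U=0$, $\xi\cdot\partial H=i[t^C,H]$ and $S^\dagger t^CS=t^C-\xi_\alpha G_\alpha$. Since $\tr t^CW_0=0$,
\[
\frac d{dt}\Tr t^C(W-W_0)=\xi\cdot J=\frac d{dt}(Z\,\xi\cdot\dot a),
\]
which is $\dot{\mathcal C}^C=0$. The Gauss law $\mathcal C^C=0$ therefore holds at all times if it holds initially.

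\paragraph{Equations without divergent coefficients.}
Let $LX=-i\omega[\rho_3,X]$ and $G^0_\alpha=\rho_2\lambda^0_\alpha/2$. The KEs read $\dot Q=LQ+i\dot a_\alpha[G^0_\alpha,F_0]+\mathcal N$, where
\begin{equation}\label{N}
\mathcal N=-i[\rho_3(\varepsilon-\omega)-G,Q]+\tfrac i2\dot a_\alpha[\rho_2(\lambda_\alpha-\lambda^0_\alpha),F_0].
\end{equation}
Introduce
\[
\begin{aligned}
(\mathcal Sx)(t)&=i\int_0^te^{(t-t')L}[G^0_\alpha,F_0]\,x_\alpha(t')\,dt',&
(\mathcal OX)_\alpha&=\Tr G^0_\alpha X,\\
X(t)&=e^{tL}Q(0)+\int_0^te^{(t-t')L}\mathcal N(t')\,dt',&
\mathcal P_\alpha&=\Tr(G_\alpha-G^0_\alpha)Q .
\end{aligned}
\]
By (\ref{kappa}), $\mathcal{OS}$ is the causal convolution with $\frac12\int\kappa\sin\Omega t\,d\Omega$. The system is therefore equivalent to
\begin{equation}\label{ren}
Q=\mathcal S\dot a+X,\qquad Y*\dot a=\pi-\mathcal OX-\mathcal P,\qquad\dot\pi=\Phi .
\end{equation}
Here $Y*$ is the causal convolution with Laplace symbol
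\begin{equation}\label{Y}
Y(\zeta)=Z+\frac12\int_0^\infty\frac{\kappa\,\Omega\,d\Omega}{\Omega^2+\zeta^2}
=\frac1{g^2}-\frac{\zeta^2}2\int_0^\infty\frac{\kappa\,d\Omega}{\Omega(\Omega^2+\zeta^2)} .
\end{equation}
The estimates of Sec.~\ref{sec:proof} show that each term of (\ref{ren}), evaluated on the solutions below, remains meaningful at $\Lambda=\infty$, $\tau=0$.

\paragraph{Main result.}
Fix $0<\delta<1$. We call a regularization \emph{admissible} if
\begin{equation}\label{adm}
g^2(z_E+c_0)\le1-\delta,\qquad6g^2z_B\le1-\delta .
\end{equation}
The constant $c_0>0$, defined in (\ref{Yest}), depends only on $\chi$ and $N_f$. These conditions allow $\Lambda$ and $1/\tau$ to be exponentially large in $1/g^2$. For an arbitrary $R$, we take initial data with
\begin{equation}\label{data}
|a|\le R,\quad g^2|\pi|\le R,\quad w=0,\quad0\le f,\tilde f\le1,\quad f=\tilde f=0\ \text{ for }r>R .
\end{equation}
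They include fields $B\sim1/g$ and non-neutral primordial quark currents.

\medskip\noindent{\bf Theorem.} {\it Assume (\ref{adm}) and (\ref{data}), and let $T>0$. The constants $C$ below depend on $\delta,R,T,N,\chi$ and the masses, but not on $g$, $\Lambda$ or $\tau$.

(i) The system (\ref{KE}), (\ref{YM}) has a unique solution for all $t\ge0$. It conserves (\ref{cons}) and satisfies, with $C$ independent of $T$,
\begin{equation}\label{bound}
\sup_{t\ge0}\big[\dot a^2+M(a)+g^2\Tr\varepsilon(f+\tilde f)\big]\le C .
\end{equation}

(ii) Take two such solutions with the same $g$ and with cutoffs $(\Lambda,\tau)$ and $(\Lambda',\tau')$. Let $\Delta$ denote their difference, and put
\[
d(t)=|\Delta a|+g^2|\Delta\pi|+\|\Delta Q\|,\qquad
\eta=\min(\Lambda,\Lambda')^{-1/2}+\max(\tau,\tau').
\]
Then
\begin{equation}\label{main}
\sup_{t\le T}\big(d+\|\Delta f\|_1+\|\Delta\tilde f\|_1\big)+\|\Delta\dot a\|_{L^2(0,T)}\le C\big(d(0)+\eta\big).
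\end{equation}
The two profiles $\chi$ may differ. If the regularizations coincide, $\eta$ may be replaced by zero.

(iii) Each solution satisfies the cutoff-free equations (\ref{ren}) up to residuals bounded by $C(\Lambda^{-1/2}+\tau)$. The bound is uniform on $[0,T]$ for the first and third equations and holds in $L^2(0,T)$ for the second.}

\section{Estimates Uniform in the Cutoff}\label{sec:proof}

We first show that the energy is positive, which bounds $\dot a$. We then invert the linear vacuum response exactly and show that all remaining terms are Lipschitz uniformly in the cutoffs. A related inversion is used for the semiclassical Einstein equation in \cite{MPS}.

\paragraph{1. Lower bound on the potential.}
Let $h=P_kP_k$, acting in colour space, and define
\[
k(s)=(4\pi s)^{3/2}\int_p\tr e^{-sh},\qquad
\phi(u)=\int_p\tr P_je^{-suh}P_je^{-s(1-u)h}.
\]
The identity $\int_p\partial_{p_j}\tr(P_je^{-sh})=0$ gives $3\int_p\tr e^{-sh}=2s\int_0^1\phi\,du$. Since $\phi(0)=\phi(1)=\int_p\tr he^{-sh}$,
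\begin{equation}\label{kprime}
-(4\pi s)^{-3/2}k'(s)=\phi(0)-\int_0^1\phi\,du=\frac12\int_0^1u(1-u)\phi''(u)\,du .
\end{equation}
Put $C_{ij}=[A_i,A_j]$, so that $[h,P_j]=P_iC_{ij}+C_{ij}P_i$ and $\sum_{ij}\tr C_{ij}^\dagger C_{ij}=2M$. In terms of the Hilbert--Schmidt norm,
\[
\phi''(u)=s^2\sum_j\int_p\big|e^{-suh/2}(P_iC_{ij}+C_{ij}P_i)e^{-s(1-u)h/2}\big|^2_{HS}.
\]
The row of matrices $(e^{-suh/2}P_i)_i$ has squared operator norm at most $\sup_{x\ge0}xe^{-sux}=1/(esu)$. The diamagnetic inequality \cite{HSU} gives the matrix bound $\int_pe^{-th}\le(4\pi t)^{-3/2}$. Applying these two facts to each of the two terms,
\[
\phi''(u)\le\frac{4sM}{e\,(4\pi s)^{3/2}}\Big[\frac1{u(1-u)^{3/2}}+\frac1{(1-u)u^{3/2}}\Big].
\]
Thus (\ref{kprime}) gives $k'\ge-8sM/e$. Since $k(0+)=N$, we obtain $k(s)\ge N-4s^2M/e$.

The average of $D^2$ over conjugation by $1,\sigma_1,\sigma_2,\sigma_3$ is $h$. Convexity of the trace of the exponential then gives $\tr e^{-sD^2}\ge2\tr e^{-sh}$. Hence $K\ge-(8/e)(4\pi s)^{-3/2}s^2M$ and $V\ge-(12/e)z_BM$. As $1+12/e<6$, condition (\ref{adm}) yields
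\begin{equation}\label{Upos}
U(a)\ge\delta M(a)/g^2\qquad\text{for all }a .
\end{equation}

\paragraph{2. Linear response.}
The function $\kappa$ is bounded and H\"older continuous of order $\frac12$ in $\ln\Omega$, uniformly in $\Lambda$ and the masses. For $r\le\Lambda$ this follows from its explicit form. For $r\ge\Lambda$ it follows from the boundedness of $r\theta'$, $r^2\theta''$ and $\omega/r$. Consequently there is a constant $c_0$ such that
\begin{equation}\label{Yest}
\Big|Y(\zeta)-Z-\frac12\int_{|\zeta|}^\infty\kappa\,\frac{d\Omega}\Omega\Big|\le c_0,\qquad\operatorname{Re}\zeta>0 .
\end{equation}
To see this, write $Y-Z=\frac14\int\kappa\,dy/(y+z)$, with $y=\Omega^2/|\zeta|^2$ and $z=\zeta^2/|\zeta|^2$. The region $y<\frac12$ contributes $O(1)$. For $y>2$ we have $(y+z)^{-1}=y^{-1}+O(y^{-2})$. On $[\frac12,2]$, subtract the value of $\kappa$ at $y=1$, and use $|y+z|\ge|y-1|$ and the boundedness of $\int_{1/2}^2dy/(y+z)$.

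Since $\kappa\ge0$, conditions (\ref{adm}) and (\ref{Yest}) give $\operatorname{Re}Y\ge\delta/g^2$. They also give $g^2\le1/c_0$. For $\gamma\ge1$, let $\nn x^2=\int_0^Te^{-2\gamma t}\|x(t)\|^2dt$. Extending $x$ by zero and applying Plancherel's theorem to $\int e^{-2\gamma t}x\cdot(Y*x)\,dt$, we find
\begin{equation}\label{L1}
\nn x\le(g^2/\delta)\nn{Y*x}.
\end{equation}

Let $\hat x_t$ be the Fourier transform of $x\,1_{[0,t]}$. By (\ref{kappa}), for $\varrho\ge0$,
\begin{equation}\label{L2}
\|1_{r>\varrho}\,\mathcal Sx(t)\|^2\le C\int_{|\Omega|>2\varrho}|\hat x_t|^2d\Omega .
\end{equation}
In particular, $\|\mathcal Sx(t)\|\le C\|x\|_{L^2(0,t)}$ and $\nn{\mathcal Sx}\le C\gamma^{-1/2}\nn x$.

The functional $\mathcal O$ is not bounded uniformly in $\Lambda$, but it obeys a smoothing estimate of Kato type \cite{Kato}:
\begin{equation}\label{L3}
\nn{\mathcal OX}\le C\|Q(0)\|+C\gamma^{-1/2}\nn{\mathcal N}.
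\end{equation}
Indeed, $\mathcal Oe^{tL}Q(0)$ is a Fourier integral in $\Omega=2\omega$. By the Cauchy--Schwarz inequality on momentum spheres, its amplitude has squared $L^2$ norm at most $C(\sup\kappa)\|Q(0)\|^2$. On the line $\operatorname{Re}\zeta=\gamma$, the squared norm of $\mathcal O(\zeta-L)^{-1}$ is at most $C\sum_\pm\int\kappa\,|\zeta\pm i\Omega|^{-2}d\Omega\le C/\gamma$. Plancherel's theorem gives both terms of (\ref{L3}).

\paragraph{3. Bounds on the coefficients.}
On bounded sets of $a$, uniformly in $1\le\Lambda\le\infty$,
\begin{equation}\label{symb}
|\varepsilon-\omega|+|\partial\varepsilon|+|\partial^2\varepsilon|\le C,\qquad
|\partial^jG_\alpha|\le C\omega^{-1-j}\quad(j=0,1,2).
\end{equation}
For bounded $r$ this follows from $m>0$. For large $r$, the spectrum of $D/r$ is close to $\pm1$. Near these points the functions $y\mapsto\theta(ry)$ and $y\mapsto\varepsilon(ry)/r$ have uniformly bounded derivatives of every order. Localize them there, represent the matrix functions by Fourier integrals, and differentiate with Duhamel's formula. Each $a$-derivative contributes $\partial D/r=O(1/r)$, which proves (\ref{symb}).

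In particular, $|\lambda_\alpha-\lambda^0_\alpha|\le C\omega^{-2}$. Note that $\omega^{-2}$ is square integrable in ${\bf p}$.

\paragraph{4. Proof of (i).}
While $a$ stays bounded, $G_\alpha$ and $Q$ vanish outside a fixed momentum ball. Equations (\ref{KE}) and (\ref{can}) are then a smooth ordinary differential equation for $(a,\pi,Q)$, with $Q$ in $L^\infty$ of that ball. This gives a unique local solution. Unitary evolution preserves $0\le F\le1$, so $f,\tilde f\ge0$.

By (\ref{adm}), $Z\ge\delta/g^2$. Together with (\ref{data}) and (\ref{symb}), this gives $g^2\mathcal E(0)\le C$. Energy conservation and (\ref{Upos}) now imply (\ref{bound}). Thus $|a(t)|\le R+Ct$, and the solution extends to all times.

\paragraph{5. Lipschitz bounds.}
On $[0,T]$, Eqs.~(\ref{N}), (\ref{bound}) and (\ref{symb}) give the pointwise estimate
\begin{equation}\label{Npt}
|\mathcal N|\le C(|Q|+\omega^{-2}).
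\end{equation}
The group $e^{tL}$ is isometric. The first equation of (\ref{ren}), estimate (\ref{L2}) and Gronwall's lemma therefore give $\|Q\|\le C$.

For $r>R$, the matrix $F$ is initially a projector and remains one. There $f=f^2+ww^\dagger$ and $\tilde f=\tilde f^2+w^\dagger w$, a device familiar from Dirac sea models \cite{HLS}. Applying the Cauchy--Schwarz inequality separately for $r\le R$ and $r>R$, we obtain
\begin{equation}\label{trace}
\|f\|_1+\|\tilde f\|_1\le C,\qquad\|\Delta f\|_1+\|\Delta\tilde f\|_1\le C\|\Delta Q\| .
\end{equation}
Every momentum integral in $\Phi$ and $\mathcal P$ either pairs $Q$ with a coefficient of order $\omega^{-2}$, or pairs $f,\tilde f$ with a bounded coefficient. Hence $\|\mathcal N\|$, $g^2|\Phi|$ and $|\mathcal P|$ are bounded. When two solutions are inserted into these functionals with one fixed regularization,
\begin{equation}\label{Lip}
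\|\Delta\mathcal N\|+g^2|\Delta\Phi|\le C(|\Delta\dot a|+d),\qquad|\Delta\mathcal P|\le Cd .
\end{equation}

\paragraph{6. Stability.}
Suppose that the second solution satisfies the equations (\ref{ren}) of the first with residuals at most $\eta_*$, in the norms of (iii). Put $\Sigma=\nn{\Delta\dot a}+\nn d$ and $b=d(0)+\eta_*$. Time integration gains a factor $\gamma^{-1}$ in $\nn{\cdot}$. The first and third equations, with (\ref{L2}) and (\ref{Lip}), therefore give
\[
\nn d\le C\gamma^{-1/2}\Sigma+Cb .
\]
The second equation, with (\ref{L1}), (\ref{L3}) and (\ref{Lip}), gives
\[
\nn{\Delta\dot a}\le C\nn d+C\gamma^{-1/2}\Sigma+Cb .
\]
The constants do not depend on $\gamma$. Choosing $\gamma$ large, we obtain $\Sigma\le Cb$. Inserting this into the first and third equations gives $\sup_{t\le T}d\le Cb$. With (\ref{trace}), this proves (\ref{main}) with $\eta_*$ in place of $\eta$. In particular, (ii) holds for equal regularizations.

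\paragraph{7. High frequencies and high momenta.}
Given the bounds of Steps 4 and 5, Step 6 does not require $w(0)=0$. We may thus compare a solution with its own time translate by $t_1\in(0,1]$, using those bounds on $[0,T+1]$. Since $LQ(0)=0$, estimates (\ref{L2}) and (\ref{Npt}) give $\|Q(t_1)-Q(0)\|\le C\sqrt{t_1}$. The changes in $a$ and $g^2\pi$ are $O(t_1)$. Therefore
\[
\|\dot a(\cdot+t_1)-\dot a\|^2_{L^2(0,T)}\le Ct_1 .
\]
As $x=\dot a$ is bounded, it follows that $\int|e^{i\Omega t_1}-1|^2|\hat x_t|^2d\Omega\le Ct_1$ for all $t\le T$. Take $t_1=1/\varrho$ on the shell $\varrho\le|\Omega|\le2\varrho$ and sum over dyadic shells. This gives the first of the bounds
\begin{equation}\label{tail}
\int_{|\Omega|>\varrho}|\hat x_t|^2d\Omega\le\frac C\varrho,\qquad
\|1_{r>\varrho}Q\|+\|1_{r>\varrho}\mathcal N\|\le\frac C{\sqrt\varrho}.
\end{equation}
The second follows from the first, (\ref{L2}), (\ref{Npt}) and Gronwall's lemma on $r>\varrho$. Both are immediate for $\varrho<1$.

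\paragraph{8. Change of regularization.}
Insert an admissible solution into (\ref{ren}) written with another regularization, which may be the cutoff-free one. Let $\Lambda$ be the smaller of the two cutoffs. Primes now distinguish the two sets of coefficients, evaluated on the same trajectory. We estimate each residual.

The matrices $G_\alpha$ agree for $r\le\Lambda-C$, and $\varepsilon$ does not depend on the cutoffs. Thus (\ref{symb}), (\ref{trace}) and the estimate of $V_R$ following (\ref{U}) give
\[
\|\mathcal N-\mathcal N'\|+|\Phi-\Phi'|+|\mathcal P-\mathcal P'|\le C\eta .
\]
This also bounds $X-X'$ and, by (\ref{L3}), $\mathcal O(X-X')$.

The amplitudes $\lambda^0_\alpha$ agree for $r\le\Lambda$. By (\ref{L2}), (\ref{L3}) and (\ref{tail}),
\[
\sup_{t\le T}\|(\mathcal S-\mathcal S')\dot a\|+\|(\mathcal O-\mathcal O')X'\|_{L^2(0,T)}\le C\Lambda^{-1/2}.
\]

Finally, $\kappa=\kappa'$ for $\Omega\le2\Lambda$. Using (\ref{Y}) for $|\zeta|\le\Lambda$ and (\ref{Yest}) for $|\zeta|>\Lambda$, we find
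$|Y-Y'|\le C\ln(1+|\zeta|^2/\Lambda^2)$. This bound persists when the larger cutoff tends to infinity. Causality, Plancherel's theorem and (\ref{tail}) give
\[
\|(Y-Y')*\dot a\|^2_{L^2(0,T)}\le C\sum_{j\in\mathbb Z}\frac{\ln^2(1+4^{j+1})}{2^j\Lambda}\le\frac C\Lambda .
\]
All residuals are therefore $O(\eta)$, which proves (iii). Step 6 with $\eta_*=C\eta$ completes the proof of (ii). \hfill$\square$

\section{Conclusion}\label{sec:con}

The system (\ref{KE}), (\ref{YM}) extends the back reaction equations of \cite{src} from $N-1$ commuting field components to all $3(N^2-1)$ homogeneous components. It contains the chromomagnetic field, the gluon self-interaction, and spin and colour mixing.

Its predictions for the field and for the quark distributions depend on the regularization only through power corrections. For example, take two admissible regularizations for which both left-hand sides of (\ref{adm}) are at least $\frac12$. For equal data, (\ref{main}) bounds the difference between the solutions by $C\exp[-2\pi^2/(N_fg^2)]$, which is smaller than any power of the coupling.

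The theorem also controls the APM. Colour-diagonal data remain diagonal, by uniqueness and invariance under diagonal colour rotations. In the same way, axially symmetric data keep $A_1=A_2=0$. By (\ref{main}), a solution starting at distance $d(0)$ from such data stays within $Cd(0)$ of the projected solution on $[0,T]$, uniformly in the cutoffs.

An upper bound on $\Lambda$ is needed. If $g^2z_E>1$, then $Y(0)=g^{-2}>0$ while $Y(+\infty)=Z<0$. Hence $Y$ has a positive zero, and the equations linearized about the vacuum have a runaway mode, the Landau ghost. We therefore do not claim a limit $\Lambda\to\infty$ at fixed $g$, nor that the factor $6$ in (\ref{adm}) is optimal. Massless quarks, inhomogeneous fields and quantum gluon production are not covered.

\end{document}
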